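\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fam}{\mathsf{Fam}\,}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\KPM}{\mathsf{KPM}}
\newcommand{\IKM}{\mathsf{IKM}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\mem}{\mathrel{\varepsilon}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\sm}[1]{\lfloor #1\rfloor}

\title{Higher-Order Universe Operators Reach KPM without W-Types}
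\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palmgren's theories $\ML^n$ extend Martin-L\"of type theory with
universe operators of finite order. He conjectured that in the limit
they reach the strength of $\KPM$, Kripke--Platek set theory with a
recursively Mahlo universe. We prove this for the intensional theories
with no W-types, no elimination rules for universes and no large
elimination. The limit is exactly the ordinal of $\KPM$, and no single
$\ML^n$ attains it. The main step shows that a universe whose codes
decode to operators already yields transfinite induction: by an argument
in the style of L\"ob, $\ML^3$ defines the least fixed point of every
set-indexed system of rules. We then use the operators of higher order
to give a functional interpretation of an intuitionistic Mahlo set
theory. Finally, a realizability model in that set theory shows that
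W-types and large elimination add no strength to the hierarchy.
\end{abstract}

\section{Introduction}

Martin-L\"of type theory has two sources of strength. Universes collect
the sets built so far into a new set, and W-types supply well-founded
trees along which constructions can be iterated. The second source is
usually much the more powerful; see Rathjen~\cite{RatSurvey}. Without
W-types, a tower of universes gives only the ordinal
$\Gamma_0$~\cite{Fef}, and a superuniverse stays far below the
Bachmann--Howard ordinal~\cite{RatSuper}. The same holds for the Mahlo
axiom in explicit mathematics without inductive
generation~\cite{JS,Strahm}. With W-types, Setzer's Mahlo
universe~\cite{Set00} goes beyond $\KPM$~\cite{RatKPM}. Dybjer and
Setzer~\cite{DS} showed that the weaker external Mahlo universe still
reaches $\KPM$, given W-types with elimination into all types.

Palmgren~\cite{Pal} organised universe formation into a hierarchy of
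theories $\ML^n$. A first-order operator transforms families of sets, a
second-order operator transforms families of first-order operators, and
so on. The theory $\ML^{n+1}$ provides universes of codes for operators
up to order $n$. Palmgren conjectured that the hierarchy reaches the
strength of $\KPM$. Rathjen, Griffor and Palmgren~\cite{RGP} used
second-order operators to interpret inaccessible sets of all transfinite
orders, and Takahashi~\cite{Tak} has recently done so inside one Mahlo
universe. These interpretations take W-types as primitive.

We prove the conjecture without assuming W-types. Write $|T|$ for the
proof-theoretic ordinal of $T$, and $\ML^{<\omega}$ for the union of the
$\ML^n$.

\begin{theorem}\label{thm:main}
We have $|\ML^n|<|\KPM|$ for every $n$, and
\[ \sup_n|\ML^n|=|\KPM|. \]
Adding W-types, elimination into all types and extensional identity to
$\ML^{<\omega}$ changes neither its ordinal nor its $\Pi^0_2$ theorems.
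\end{theorem}

The obstacle is that the only induction rule of $\ML^n$ is the one for
natural numbers. Its universes have decoding functions, but nothing says
that their codes are well-founded. To see how induction can arise
nevertheless, let $\prec$ be transitive and let $X$ be progressive along
$\prec$. Suppose that some predicate $A$ satisfies
\begin{equation}\label{eq:lob}
 A(x)\;\leftrightarrow\;\bigl((\forall y\prec x.\,A(y))\to X(x)\bigr).
\end{equation}
If $A$ holds below $x$, then transitivity and \eqref{eq:lob} give $X$
below $x$, and hence $X(x)$. So $A$ holds everywhere, and then so does
$X$. This is the argument of L\"ob's theorem~\cite{Lob}, applied to the
Curry form~\cite{Cook} of Yablo's paradox~\cite{Yablo}. That recursion
can imply induction is also familiar for coalgebras~\cite{Taylor}. Our
observation is that codes for operators solve \eqref{eq:lob} for all $X$
at once, while the equations between these codes are sets. A small
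certificate therefore implies induction for every predicate, including
predicates that mention the certificates themselves.

We first fix the theories (Section~\ref{sec:theories}) and construct
inductive predicates (Section~\ref{sec:lob}). We then show how to close
families of large objects under infinitary operations
(Section~\ref{sec:closure}), and apply this to interpret a Mahlo set
theory (Section~\ref{sec:sets}). A model in the opposite direction
completes the proof (Section~\ref{sec:model}). No ordinal notations are
used. The one ordinal-theoretic input to Theorem~\ref{thm:main} is the
lower bound of Dybjer and Setzer, stated as Theorem~\ref{thm:DS}.

\section{Universe Operators and Mahlo Set Theory}\label{sec:theories}

We work in a logical framework with a type $\Set$, in which every set is
a type. Types are closed under dependent functions and pairs, with
$\beta$ and $\eta$ rules. The theory $\ML^0$ has the sets $\N$ and
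$\N_k$, and the set formers $\Pi$, $\Sigma$, $+$ and intensional $\Id$.
Their eliminators target families of sets only. A \emph{predicate} is a
$\Set$-valued function, and propositions are read as types. In
particular, we can choose witnesses by projection. The symbol $=$ between
terms denotes judgemental equality.

For a type $\sigma$, put $\Fam\sigma=\Sigma(A:\Set)(A\to\sigma)$. A
family $X$ has an index set $|X|$ and members $X_i$. We write $\{x\}$ for
a singleton family, $\emptyset$ for a family indexed by $\N_0$, and
$\bigcup_{a:A}X^a$ for the union indexed by $\Sigma(a:A)|X^a|$.
Quantifiers and unions over $x\in X$ range over the indices of $X$. The
types of operators, and of families of operators, are
\[
 O^0=\Set,\qquad F^k=\Fam O^k,\qquad O^{k+1}=F^k\to F^k.
\]

\begin{definition}[Palmgren~\cite{Pal}]\label{def:ML}
The theory $\ML^{n+1}$ adds the following to $\ML^n$. For arbitrary
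parameters $P=(P^0,\dots,P^n)$ with $P^k:F^k$, there are sets $U_k$ and
functions $T_k:U_k\to O^k$, for $k\le n$, such that:
\begin{enumerate}
\item $(U_0,T_0)$ is a Tarski universe closed under the set formers of
$\ML^0$;
\item there are $\ast_k:U_0$ and $\ell_k:|P^k|\to U_k$ with
$T_0\,\ast_k=|P^k|$ and $T_k(\ell_k\,i)=P^k_i$;
\item for $k<n$, $f:U_{k+1}$, $a:U_0$ and $b:T_0a\to U_k$, there are
$u=u_k(f,a,b):U_0$ and $t=t_k(f,a,b):T_0u\to U_k$ with
\[ (T_0u,\;T_k\circ t)=T_{k+1}f\,(T_0a,\;T_k\circ b). \]
\end{enumerate}
The sets $U_k$ have no elimination rules.
\end{definition}

Let $S_k=\Sigma(a:U_0)(T_0a\to U_k)$ be the set of codes for families,
and put $\den{(a,b)}=(T_0a,T_k\circ b)$. Clause~2 gives a code for $P^k$.
Clause~3 gives, for $f:U_{k+1}$ and $s:S_k$, a code $f\star s$ with
$\den{f\star s}=T_{k+1}f\,\den s$.

The theory $\KPM$ extends classical Kripke--Platek set theory with
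infinity. It asserts that every true $\Pi_2$ statement holds in some
admissible set containing its parameters. We use the following
intuitionistic subtheory.

\begin{definition}
The theory $\IKM$ has intuitionistic logic, Extensionality, Pairing,
Union, Infinity, $\Delta_0$-Separation, $\Delta_0$-Collection,
$\in$-induction for all formulas, and the scheme
\begin{equation}\tag{M}
\forall\vec x\,\exists y\,\varphi\;\to\;
\exists z\,\bigl(z\text{ is transitive}\wedge c\in z\wedge
 \forall\vec x\in z\,\exists y\in z\,\varphi\wedge C_\psi(z)\bigr).
\end{equation}
Here $\varphi(\vec x,y)$ and $\psi(x,y)$ are $\Delta_0$ formulas with
parameters, and $C_\psi(z)$ is
\[
\forall u\in z\,\bigl(\forall x\in u\,\exists y\in z\,\psi\to
\exists v\in z\,\forall x\in u\,\exists y\in v\,\psi\bigr).
\]
Infinity asserts a set whose members are exactly the empty set and the
successors of its members.
\end{definition}

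We take $|T|$ to be the supremum of the order types of the primitive
recursive relations that $T$ proves to be well-orderings. Transfinite
induction is stated for a variable $X:\N\to\Set$ in type theory, and for
all $X\subseteq\omega$ in set theory.

Let $\ML^+$ be $\ML^{<\omega}$ with W-types, closure of each $U_0$ under
W, and extensional identity, and with the eliminators of the ordinary set
formers targeting all types. The \emph{external Mahlo universe} provides,
for each $f:O^1$, a universe in $\Set$ closed under $f$. This is the case
$n=1$, $P^1=\{f\}$ of Definition~\ref{def:ML}.

\begin{theorem}[Dybjer and Setzer {\cite[Section 6]{DS}}]\label{thm:DS}
Martin-L\"of type theory with natural numbers and W-types, both with
elimination into all types, and with the external Mahlo universe, has
ordinal at least $|\KPM|$.
\end{theorem}

\section{Induction from Decoding}\label{sec:lob}

A \emph{rule system} on a set $I$ assigns to each $i:I$ a set $R(i)$ of
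rules with conclusion $i$. To each $\rho:R(i)$ it assigns a set
$B(i,\rho)$ and premises $r(i,\rho,p):I$ for $p:B(i,\rho)$. A predicate
$X$ on $I$ is \emph{closed} if
\[
 \Pi(i:I)\,\Pi(\rho:R(i))\,
 \bigl((\Pi p.\,X(r(i,\rho,p)))\to X(i)\bigr).
\]

\begin{theorem}[Inductive predicates]\label{thm:ind}
In $\ML^3$ one can define, uniformly in a rule system on $I$, a closed
predicate $\mu:I\to\Set$ that implies every closed predicate
$X:I\to\Set$.
\end{theorem}

\begin{proof}
For $Z:F^0$, let $\Psi(Z,i)$ be the set
\[
 \Pi(j:I\to|Z|)\,\bigl((\lambda k.\,Z_{jk})\text{ is closed}\to Z_{ji}\bigr).
\]
The predicate $\Psi(Z,-)$ is closed, being an intersection of closed
predicates. If $X$ is closed, then $\Psi((I,X),i)$ implies $X(i)$, by
taking $j$ to be the identity. So it is enough to find a closed $\mu$
that implies $\Psi(Z,-)$ for every $Z$.

Write $\|X\|=\Sigma(k:|X|)X_k$ for $X:F^0$. For $i:I$, define
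$\Phi_i:O^2$ by
\[
 \Phi_i(Y)=\Bigl\{\lambda Z.\,
   \bigl\{(\forall h\in Y.\,\|hZ\|)\to\Psi(Z,i)\bigr\}\Bigr\}.
\]
Form the universes with $P^2=(I,\Phi)$, with $P^1=\emptyset$, and with
$P^0$ the family of all the sets $B(i,\rho)$. For $s:S_1$, let
$\step(i,s):U_1$ be the code of the single member of $\ell_2i\star s$.
Put $A_Z(z)=\|T_1z\,Z\|$. The decoding equations give, for every $Z$,
\begin{equation}\label{eq:step}
 A_Z(\step(i,(a,b)))\;\leftrightarrow\;
 \bigl((\Pi(t:T_0a)\,A_Z(bt))\to\Psi(Z,i)\bigr).
\end{equation}

A \emph{node} is a pair $(i,z):I\times U_1$, with label $i$ and code $z$.
A \emph{bundle} is a pair $\beta=(a,m)$ with $a:U_0$ and
$m:T_0a\to I\times U_1$. Its members are the nodes $mt$. Forgetting the
labels gives $\bar\beta:S_1$. We write $\beta'\subseteq\beta$ if every
member of $\beta'$ is $\Id$-equal to a member of $\beta$. We say that
\begin{itemize}
\item $\beta$ \emph{supports} $(i,z)$ if $\Id(z,\step(i,\bar\beta))$, and
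there is a rule with conclusion $i$ each of whose premises is $\Id$-equal
to the label of a member of $\beta$;
\item $\beta$ is \emph{self-supporting} if each of its members is
supported by some $\beta'\subseteq\beta$;
\item $\beta$ is \emph{grounded} if each of its members is supported by
some self-supporting $\beta'\subseteq\beta$.
\end{itemize}
Bundles form a set, and these conditions are sets that do not mention
$Z$. Define $\mu(i)$ to say that $i$ is $\Id$-equal to the label of a
member of some grounded bundle.

To see that $\mu$ is closed, take a rule $\rho:R(i)$ and a grounded
bundle for each premise. Since $B(i,\rho)$ has a code in $U_0$, their
union $\beta$ is a bundle. It is grounded, and hence self-supporting. It
supports the node $(i,\step(i,\bar\beta))$. Adjoining this node to
$\beta$ gives a grounded bundle, so $\mu(i)$ holds.

Now fix $Z$, and let $\Box\beta$ say that $A_Z$ holds of the code of
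every member of $\beta$. If $\beta$ supports $(i,z)$, then
\eqref{eq:step} and identity elimination give
\begin{equation}\label{eq:support}
 A_Z(z)\leftrightarrow(\Box\beta\to\Psi(Z,i)).
\end{equation}
We argue in three steps.
\begin{enumerate}
\item \emph{If $\beta$ is self-supporting and $\Box\beta$ holds, then all
its labels satisfy $\Psi(Z,-)$.} A member $(i,z)$ is supported by some
$\beta'\subseteq\beta$. We have both $A_Z(z)$ and $\Box\beta'$, so
\eqref{eq:support} gives $\Psi(Z,i)$.
\item \emph{If a self-supporting $\beta$ supports $(i,z)$, then
$A_Z(z)$.} Assume $\Box\beta$. By step~1, all premises of some rule for
$i$ satisfy $\Psi(Z,-)$. Closedness gives $\Psi(Z,i)$. Discharge the
assumption and use \eqref{eq:support}.
\item If $\beta$ is grounded, step~2 gives $\Box\beta$. Step~1 then shows
that all its labels satisfy $\Psi(Z,-)$.
\end{enumerate}
Thus $\mu(i)$ implies $\Psi(Z,i)$.
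\end{proof}

We also get \emph{inversion}: if $\mu(i)$, then some rule for $i$ has all
its premises in $\mu$. Indeed, this last property implies $\mu$ and is
therefore closed. We claim no computation rules for $\mu$, and will need
none.

\begin{example}[Accessible parts]
Give each $i$ one rule, whose premises are its predecessors in a
relation. Then $\mu$ is the accessible part of that relation. As $\mu$ is
again a predicate, the construction can be iterated. Hence $\ML^3$
interprets the intuitionistic theories of finitely iterated accessibility
definitions, whose union has the ordinal of
$\Pi^1_1\text{-}\mathsf{CA}_0$~\cite{BFPS}.
\end{example}

\section{Closure of Families}\label{sec:closure}

Theorem~\ref{thm:ind} gives induction for predicates, whereas $\IKM$ has
induction for formulas that quantify over all sets. Such formulas will
have witnesses of large type, and we need to collect these into families.
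In this section and the next we work in $\ML^{<\omega}$. All
constructions are uniform in an ambient context.

We write $X\sub Y$ if we have a term $\iota:|X|\to|Y|$ with
$Y_{\iota i}=X_i$ for a variable $i$. We write $x\mem Y$ if we have an
index $k$ with $Y_k=x$. These equations are judgemental, so every
operator respects them.

\begin{lemma}\label{lem:union}
For $X,Y:F^m$ there is a family $X\cup Y$, indexed by $|X|+|Y|$, which
restricts to $X$ and $Y$ along the injections.
\end{lemma}
\begin{proof}
Take $P^m=X$ and $P^{m+1}=\{\lambda\_.\,Y\}$, with the other parameters
empty. Then $(a,b)=\ell_{m+1}0\star(\ast_m,\ell_m)$ is a code for $Y$.
Case distinction into the set $U_m$ gives $[\ell_m,b]$, and we put
$X\cup Y=(|X|+|Y|,\,T_m\circ[\ell_m,b])$.
\end{proof}

We now represent other large types in the $F^m$. We do not recover an
object from its representation, but only a family that contains it.

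\begin{definition}
A closed type $\sigma$ is \emph{coded at level $m$} if there are maps
$E:\sigma\to F^m$ and $D:F^m\to\Fam\sigma$ such that $x\mem D(Ex)$, and
such that $Y\sub Y'$ implies $DY\sub DY'$.
\end{definition}

In particular, $Ex\sub Y$ implies $x\mem DY$.

\begin{lemma}\label{lem:coded}
Each $O^m$ is coded at level $m$, and a type coded at one level is coded
at all higher levels. If $\sigma$ and $\tau$ are coded and $Q$ is a
predicate on $\sigma$, then $\sigma\times\tau$, $\Sigma(x:\sigma)Q(x)$
and $\Fam\sigma$ are coded. Families over a coded type have empty and
binary unions.
\end{lemma}
\begin{proof}
For $O^m$, take $Ex=\{x\}$ and $DY=Y$. To raise the level, take
$E'x=\{\lambda\_.\,Ex\}$ and $D'Y=D(\bigcup_{h\in Y}h\,\emptyset)$. We
may therefore assume that $\sigma$, $\tau$ and $\Set$ are coded at the
same level.

For the product, put $E(x,y)=E_\sigma x\cup E_\tau y$, and let $DY$ list
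all pairs from $D_\sigma Y$ and $D_\tau Y$. For the $\Sigma$-type, put
$E(x,q)=E_\sigma x$, and let $DY$ list all $(x,q)$ with $x\in D_\sigma Y$
and $q:Q(x)$. For families, put
$EX=E_{\Set}|X|\cup\bigcup_{x\in X}E_\sigma x$, and let $DY$ list all
$(A,(D_\sigma Y)\circ g)$ with $A\in D_{\Set}Y$ and
$g:A\to|D_\sigma Y|$. In each case the given object is listed because its
components are, using $\eta$. An inclusion $Y\sub Y'$ acts on the listed
indices componentwise.

Finally, let $X,X':\Fam\sigma$, and put
$Z=\bigcup_{x\in X}Ex\cup\bigcup_{x\in X'}Ex$. We have inclusions
$\iota$ of $X$ and $\iota'$ of $X'$ in $DZ$. Restricting $DZ$ along
$[\iota,\iota']$ gives $X\cup X'$. Restricting $D\emptyset$ along the map
from $\N_0$ gives an empty family.
\end{proof}

A \emph{witness type} is a finite product of types $\Fam\sigma$ with
$\sigma$ coded. Witness types are coded, and carry $\sub$ and unions
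componentwise. They admit function spaces with a lax $\beta$ rule.

\begin{lemma}\label{lem:abs}
Let $\sigma$ be coded and let $W$ be a witness type. There are a witness
type $W^\sigma$, an application $f\cdot x:W$ that is monotone in
$f:W^\sigma$, and a map $\Lambda:(\sigma\to W)\to W^\sigma$ with
$t\,x\sub(\Lambda t)\cdot x$.
\end{lemma}
\begin{proof}
Working componentwise, assume $W=\Fam\tau$, with $\sigma$ and $\tau$
coded at level $m$. Put $W^\sigma=F^{m+1}$ and
\[
 f\cdot x=D_\tau\Bigl(\bigcup_{h\in f}h(E_\sigma x)\Bigr),\qquad
 \Lambda t=\Bigl\{\lambda Y.\bigcup_{x\in D_\sigma Y}\;
                    \bigcup_{y\in t\,x}E_\tau y\Bigr\}.
\]
Let $y$ be a member of $t\,x$. Since $x\mem D_\sigma(E_\sigma x)$, the
family $E_\tau y$ is included in the argument of $D_\tau$ in
$(\Lambda t)\cdot x$. Hence $y\mem(\Lambda t)\cdot x$.
\end{proof}

\begin{theorem}[Closure]\label{thm:closure}
Let $\sigma$ be coded, let $x_0:\sigma$, and let $J$ be a set. Suppose
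that for $j:J$ and $x:\sigma$ we have a set $\alpha_jx$ and an operation
\[ \Phi_j(x,-):(\alpha_jx\to\sigma)\to\Fam\sigma. \]
Then there is $X:\Fam\sigma$ with $x_0\mem X$ and
$\Phi_j(X_k,X\circ b)\sub X$ for all $j:J$, $k:|X|$ and
$b:\alpha_j(X_k)\to|X|$.
\end{theorem}
\begin{proof}
Let $\sigma$ be coded at level $m\ge1$, and fix $o:O^{m-1}$. For a set
$A$, let $\widehat A:O^m$ be the constant operator with value
$(A,\lambda\_.\,o)$. Define $\Theta:O^{m+1}$ by
\[
 \Theta Y=\bigcup_{j:J}\;\bigcup_{x\in DY}
 \Bigl(\{\widehat{\alpha_jx}\}\;\cup
 \bigcup_{b:\alpha_jx\to|DY|}\;\;\bigcup_{y\in\Phi_j(x,DY\circ b)}Ey\Bigr).
\]
Form the universes with $P^{m+1}=\{\Theta\}$ and $P^m=Ex_0$, the other
parameters being empty. Let $\theta=\ell_{m+1}0$, and put
\[ X=\bigcup_{s:S_m}D\den s. \]
The code for $P^m$ shows that $x_0\mem X$.

Let $j$, $k$ and $b$ be given, and put $x=X_k$. Let $s$ be the first
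component of $k$, and let $s_t$ be that of $bt$. Since $x\mem D\den s$,
we have $\widehat{\alpha_jx}\mem\Theta\den s=\den{\theta\star s}$. So
$\widehat{\alpha_jx}$ has a code $c:U_m$. The first component of
$c\star(\ast_{m-1},\ell_{m-1})$ is then a code in $U_0$ for $\alpha_jx$.

As $U_0$ is closed under $\Sigma$ and $+$, we can now join $s$ and all
the $s_t$, for $t:\alpha_jx$, into one code $s':S_m$. It satisfies
$\den s\sub\den{s'}$ and $\den{s_t}\sub\den{s'}$. By monotonicity of $D$,
we have $x\mem D\den{s'}$ and $X\circ b=D\den{s'}\circ b'$ for some $b'$.
Each member $y$ of $\Phi_j(x,X\circ b)$ therefore satisfies
$Ey\sub\Theta\den{s'}=\den{\theta\star s'}$. Hence
$y\mem D\den{\theta\star s'}\sub X$.
\end{proof}

\section{Application: Interpreting Mahlo Set Theory}\label{sec:sets}

\subsection{Sets as graphs}

We follow Aczel's interpretation of sets as trees~\cite{Acz}, with
pointed graphs in place of a W-type. A \emph{graph} consists of
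$(G,B):F^0$ and $r:\Pi(g:G)(Bg\to G)$. Let $\Acc$ be the inductive
predicate on $G$ with one rule for each $g$, whose premises are the nodes
$r\,g\,i$. Let $V$ be the type of graphs together with a node $g$ and a
proof of $\Acc(g)$. By Lemma~\ref{lem:coded}, $V$ is coded.

For $x:V$ with node $g$, put $|x|=Bg$. For $i:|x|$, let $x_i$ be the same
graph pointed at $r\,g\,i$, which is accessible by inversion. Write
$\el(x)$ for the family of the $x_i$.

For two graphs, Theorem~\ref{thm:ind} gives the least relation between
their nodes that relates $g$ to $g'$ whenever each child of either is
related to some child of the other. The two matching functions form the
rule, and the premises are indexed by $Bg+B'g'$. This defines a set
$x\approx y$. Closure and inversion give
\begin{equation}\label{eq:bisim}
 x\approx y\;\leftrightarrow\;
 (\forall i\,\exists j.\,x_i\approx y_j)\times
 (\forall j\,\exists i.\,x_i\approx y_j).
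\end{equation}
Reflexivity, symmetry and transitivity follow by induction on $\Acc$. In
each case we fix the graphs and quantify over their nodes, so that the
statement proved by induction is a predicate.

Given $X:\Fam V$, form the disjoint union of its graphs. Add a new node
whose children are the distinguished nodes of the $X_k$, using
Lemma~\ref{lem:union} to define the branching sets. By induction on
$\Acc$, the copy of an accessible node is accessible and is related to
the original. So the new node is accessible, and we obtain $\sup X:V$
with
\[ |\sup X|=|X|,\qquad (\sup X)_k\approx X_k. \]

A $\Delta_0$ formula $\varphi$ with parameters in $V$ now determines a
set $\sm\varphi$. Equality is $\approx$, membership $x\in y$ is
$\exists j.\,x\approx y_j$, and a quantifier bounded by $x$ ranges over
$\el(x)$. By \eqref{eq:bisim}, $\sm\varphi$ respects $\approx$.

\subsection{Unbounded formulas}

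For arbitrary formulas we use a functional interpretation in which
witnesses are families of candidates. Its clauses follow the Herbrand
form~\cite{BBS} of the Diller--Nahm interpretation~\cite{DN}, with
set-indexed families in place of finite sequences. Burr~\cite{Burr} and
Ferreira~\cite{Fer} give related interpretations of set theories, using
primitive transfinite recursors. Here Theorem~\ref{thm:closure} will do
the work of the recursors.

\begin{definition}
A \emph{problem} $A$ consists of a witness type $W_A$, a coded type
$\tau_A$ of \emph{challenges}, and a matrix $M_A:W_A\to\tau_A\to\Set$.
Only the matrix may depend on the context. It must be monotone:
$w\sub w'$ yields a map $M_A(w,y)\to M_A(w',y)$. For $Y:\Fam\tau_A$, we
abbreviate $\forall y\in Y.\,M_A(w,y)$ to $M_A(w,Y)$.

We write $A\vdash B$ if there are a \emph{forward} map $f:W_A\to W_B$, a
\emph{backward} map $g:W_A\to\tau_B\to\Fam\tau_A$, and a proof of
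\[ M_A(w,g\,w\,v)\to M_B(fw,v)\qquad\text{for all }w,v. \]
\end{definition}

Entailment is reflexive and transitive, the backward maps being composed
by union. We define the following problems. Here $S$ is a set and $x$
ranges over $V$, and the problems $A(x)$ and $A_i$ have fixed types $W$
and $\tau$.
\[
\begin{array}{l|l|l|l}
 &\text{witness}&\text{challenge}&\text{matrix}\\ \hline
{[S]}&\Fam\Set&\Set&S\\
A\wedge B&W_A\times W_B&\Fam\tau_A\times\Fam\tau_B&M_A(w,Y)\times M_B(w',Y')\\
A\vee B&W_A\times W_B&\Fam\tau_A\times\Fam\tau_B&M_A(w,Y)+M_B(w',Y')\\
A\to B&W_B^{W_A}\times(\Fam\tau_A)^{W_A\times\tau_B}&W_A\times\tau_B&
   M_A(w,g\cdot(w,v))\to M_B(f\cdot w,v)\\
\forall x.A(x)&W^V&V\times\tau&M_{A(x)}(f\cdot x,y)\\
\exists x.A(x)&\Fam V\times W&\Fam\tau&\exists x\in b.\,M_{A(x)}(w,Y)\\
\bigwedge_{i:S}A_i&W&\tau&\Pi(i:S)\,M_{A_i}(w,y)\\
\bigvee_{i:S}A_i&W&\Fam\tau&\Sigma(i:S)\,M_{A_i}(w,Y)
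\end{array}
\]
All these matrices are monotone, since application is. Put $\top=[\N_1]$
and $\bot=[\N_0]$. We call $A$ \emph{valid} if $\top\vdash A$. This means
that some witness satisfies the matrix at every challenge.

\begin{lemma}\label{lem:logic}
These operations satisfy the rules of intuitionistic predicate logic,
and $\bigwedge$ and $\bigvee$ are meets and joins for $\vdash$.
\end{lemma}
\begin{proof}
Projections, injections, instantiation and the rules for $\top$ and
$\bot$ use only singleton and empty families. For pairing, pair the
forward maps, and take the union of the backward maps over the given
challenges. For case analysis, use $(w,w')\mapsto f_1w\cup f_2w'$
forwards and $\{(g_1wv,\,g_2w'v)\}$ backwards.

Suppose $C\wedge A\vdash B$. Taking unions of the components of the
backward map gives $f$, $g_C$ and $g_A$ with
\[
 M_C(c,g_C(c,w,v))\times M_A(w,g_A(c,w,v))\to M_B(f(c,w),v).
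\]
Then $C\vdash A\to B$, with backward map $g_C$ and forward map
\[ c\mapsto\bigl(\Lambda w.\,f(c,w),\ \Lambda(w,v).\,g_A(c,w,v)\bigr). \]
Indeed, by Lemma~\ref{lem:abs} the challenges we assume include
$g_A(c,w,v)$, and the witness we must verify includes $f(c,w)$. For
$(A\to B)\wedge A\vdash B$, use $f\cdot w$ forwards and the single
challenge $(\{(w,v)\},\,g\cdot(w,v))$ backwards.

If $C\vdash A(x)$ by $f_x,g_x$ for a variable $x$, then
$C\vdash\forall x.A(x)$ by $c\mapsto\Lambda x.\,f_xc$ and the same
backward maps. If $A(x)\vdash C$ by $f_x,g_x$, then
$\exists x.A(x)\vdash C$ by $(b,w)\mapsto\bigcup_{x\in b}f_xw$ forwards
and $\{\bigcup_{x\in b}g_xwv\}$ backwards. For $\bigwedge$ and $\bigvee$,
take the unions of the forward and backward maps over $i:S$.
\end{proof}

Interpret an atomic formula $\varphi$ by $[\sm\varphi]$, and compound
formulas by the table. Free set variables enter a matrix only through
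atomic formulas. Hence, by induction on $\varphi$, a proof of
$x\approx x'$ makes the matrices of $\varphi(x)$ and $\varphi(x')$
equivalent at each witness and challenge.

The problem $[S]$ is equivalent to $\bigvee_{s:S}\top$. So to prove
$[S]\wedge C\vdash B$, it is enough to prove $C\vdash B$ with a variable
$s:S$. This validates the equality axioms, and gives
\[
 \forall y\in x\,\varphi(y)\dashv\vdash\bigwedge_{i:|x|}\varphi(x_i),
 \qquad
 \exists y\in x\,\varphi(y)\dashv\vdash\bigvee_{i:|x|}\varphi(x_i).
\]
It also shows that $[S]\to[S']$ is equivalent to
$\bigwedge_{s:S}[S']=[S\to S']$. By the table, $[-]$ likewise preserves
$\times$, $+$, $\Pi$ and $\Sigma$. Thus every $\Delta_0$ formula
$\varphi$ is equivalent to $[\sm\varphi]$.

\begin{theorem}\label{thm:valid}
Every theorem of $\IKM$ is valid.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:logic} it remains to check the axioms.

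\emph{Basic axioms.} Extensionality is \eqref{eq:bisim}. The next four
axioms assert a set with a $\Delta_0$ property, so it suffices to give an
element of $V$. For Pairing take $\sup(\{x\}\cup\{y\})$, and for Union
take $\sup\bigcup_i\el(x_i)$. For Separation, apply $\sup$ to the
subfamily of $\el(x)$ indexed by $\Sigma i.\,\sm{\varphi(x_i)}$. The
graph on $\N$ in which the children of $n$ are the $k<n$ is accessible,
by induction on $\N$. Its nodes give numerals $\bar n:V$, and
$\sup(\N,\lambda n.\,\bar n)$ verifies Infinity.

\emph{Collection.} The premise is equivalent to
$\bigwedge_i\exists y.\,[\sm{\varphi(x_i,y)}]$. A witness contains a
family $b:\Fam V$. At a singleton challenge, the matrix gives
$\Pi i\,\exists y\in b.\,\sm{\varphi(x_i,y)}$. So we send $b$ to the
single candidate $\sup b$.

\emph{The scheme} (M). Let $\vec x$ have length $n$. A witness for the
premise gives, by application, a map $h:V^n\to\Fam V$. For each $\vec x$
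there is a challenge at which the matrix gives
\begin{equation}\label{eq:h}
 \exists y\in h(\vec x).\,\sm{\varphi(\vec x,y)}.
\end{equation}
Apply Theorem~\ref{thm:closure} to $V$, with $x_0=c$ and a single
operation of arity $\alpha x=|x|+\N_n$, namely
\[
 \Phi(x,b)=\el(x)\cup\{\sup(|x|,b\circ\mathsf{inl})\}
            \cup h(b\circ\mathsf{inr}).
\]
Let $X$ be the resulting family. The forward map returns the single
candidate $z=\sup X$. The backward map returns the challenges for all
tuples $\vec x$ from $X$.

The first part of $\Phi$ makes $z$ transitive, and $c\in z$ holds by
construction. The third part and \eqref{eq:h} give
$\forall\vec x\in z\,\exists y\in z\,\varphi$. For $C_\psi(z)$ we may
take $u=X_k$. A proof of
$\sm{\forall x\in u\,\exists y\in z\,\psi}$ provides $b:|u|\to|X|$ with
$\sm{\psi(u_i,X_{bi})}$ for all $i$. Then $v=\sup(|u|,X\circ b)$ is as
required, and it belongs to $z$ by the second part of $\Phi$.

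\emph{Induction.} It suffices to validate the rule that infers
$\varphi(a)$ from $\forall y\in x\,\varphi(y)\vdash\varphi(x)$. The axiom
for $\chi$ follows by applying this rule to the formula ``if $\chi$ is
progressive, then $\chi(x)$''. So let $W$, $\tau$ and $M_x$ be the data
of $\varphi(x)$, and suppose that we have $f_x$ and $g_x$ with
\begin{equation}\label{eq:prog}
 \bigl(\forall y'\in g_x\,w\,y.\;\Pi(i:|x|)\,M_{x_i}(w,y')\bigr)
 \to M_x(f_xw,y).
\end{equation}
Fix $a:V$. Let $J=\Sigma g.\,\Acc(g)$ for the graph of $a$, and let
$x^j:V$ be that graph pointed at $j:J$. Theorem~\ref{thm:closure},
applied to $W$, gives $\mathcal W:\Fam W$ such that
\[
 f_{x^j}(w_b)\mem\mathcal W
 \quad\text{for all }j:J\text{ and }b:|x^j|\to|\mathcal W|,
 \qquad\text{where }w_b=\bigcup_i\mathcal W_{bi}.
\]
We claim that the union $w^*$ of all members of $\mathcal W$ is a witness
for $\varphi(a)$.

Let $y_0$ be a challenge. Theorem~\ref{thm:closure}, now applied to
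$\tau$ with empty arities, gives $Y:\Fam\tau$ with $y_0\mem Y$ and
$g_{x^j}\,w_b\,y\sub Y$ for all $j$, $b$ and $y\in Y$. Consider
\[ Q(j)=\exists w\in\mathcal W.\;M_{x^j}(w,Y). \]
This is a set, so we may prove it by induction on $\Acc$. Formally, the
predicate on nodes is $\Pi(p:\Acc(g))\,Q(g,p)$.

The induction hypotheses for the children of $x=x^j$ give
$b:|x|\to|\mathcal W|$ with $M_{x_i}(\mathcal W_{bi},Y)$ for all $i$. By
monotonicity, $M_{x_i}(w_b,Y)$ holds for all $i$. The closure of $Y$ and
\eqref{eq:prog} now give $M_x(f_xw_b,Y)$. Since $f_xw_b\mem\mathcal W$,
this proves $Q(j)$. In particular $Q$ holds at the node of $a$, and
monotonicity gives $M_a(w^*,y_0)$. As $w^*$ was chosen before $y_0$, the
claim follows.
\end{proof}

\begin{corollary}\label{cor:down}
Every arithmetical theorem of $\IKM$ is provable in $\ML^{<\omega}$.
Every primitive recursive relation that $\IKM$ proves to be a
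well-ordering is provably a well-ordering in $\ML^{<\omega}$.
\end{corollary}
\begin{proof}
These statements are $\Delta_0$ in $\omega$, in the graphs of finitely
many primitive recursive functions, and in a subset of $\omega$. The
conditions defining $\omega$ and these graphs are also $\Delta_0$. They
are satisfied by the elements of $V$ built from numerals and the
corresponding functions on $\N$. A predicate $X:\N\to\Set$ is represented
by applying $\sup$ to the numerals indexed by $\Sigma n.\,X(n)$. Since
$\bar m\approx\bar n$ is equivalent to $\Id(m,n)$, the set $\sm\varphi$
is equivalent to the type-theoretic reading of the statement. By
Theorem~\ref{thm:valid} it is inhabited.
\end{proof}

\section{Comparison to Type Theory with W-Types}\label{sec:model}

We now model $\ML^+$ in $\IKM$. The model is a variant of Allen's
semantics by partial equivalence relations (PERs)~\cite{Allen}. Its
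treatment of universes adapts Setzer's model of the Mahlo
universe~\cite{Set08} and the pre-universes of Kahle and
Setzer~\cite{KS}. We must take care that the argument is intuitionistic
and covers operators of all orders.

Throughout we use $\Sigma$-reflection, $\Sigma$-collection,
$\Sigma$-replacement and $\Sigma$-recursion on $\in$. These are available
in intuitionistic Kripke--Platek set theory~\cite{AR}. An
\emph{operation} is a total $\Sigma$-definable class function.

\begin{lemma}\label{lem:reflect}
Let $F$ be an operation, and suppose $\forall x\,\exists y\,\theta$ for a
$\Sigma$ formula $\theta$. Every set belongs to a transitive set $z$,
closed under pairs and unions, such that:
\begin{enumerate}
\item $\forall x\in z\,\exists y\in z\,\theta$;
\item if $u\in z$ and $u\subseteq\bigcup_{a\in z}F(a)$, then
$u\subseteq\bigcup_{a\in v}F(a)$ for some $v\in z$.
\end{enumerate}
\end{lemma}
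\begin{proof}
Put $\theta$ and the graph of $F$ in $\Sigma_1$ form. Let
$\varphi(x,x',w)$ say that $w$ contains $x$, $\{x,x'\}$, $\bigcup x$,
$F(x)$ and some $y$ with $\theta(x,y)$, together with $\Sigma_1$
witnesses for the last two. Let $\psi(x,w)$ say that $w$ contains some
$a$, a set $y$ with $x\in y$, and a witness for $y=F(a)$. Apply (M). For
part~2, $C_\psi(z)$ gives $v'\in z$, and we take $v=\bigcup v'$.
\end{proof}

\begin{lemma}\label{lem:lfp}
Let $\mathcal R$ be a set of rules $(u,x)$, with set of premises $u$ and
conclusion $x$. There is a least set closed under $\mathcal R$. It is
contained in every closed class, and it is an operation of $\mathcal R$.
\end{lemma}
\begin{proof}
By recursion, let $F(a)$ be the set of conclusions of the rules whose
premises lie in $\bigcup_{b\in a}F(b)$. By $\in$-induction, each $F(a)$
is contained in every closed class. Take $z$ from
Lemma~\ref{lem:reflect} with $\mathcal R\in z$. Every set of premises
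belongs to $z$, so part~2 shows that $\bigcup_{a\in z}F(a)$ is closed.
Being a closed set of this form is a $\Sigma$ condition.
\end{proof}

\paragraph{The class of sets.}
Terms will denote natural numbers, and $f\,x$ now means partial recursive
application. A condition on an expression includes that the expression is
defined. An \emph{environment} $e$ is a set of pairs $(c,R)$ with
$c\in\omega$ and $R\subseteq\omega^2$. Put $e[c]=\bigcup\{R:(c,R)\in e\}$.
Write $c\equiv_ec'$ if both numbers lie in the domain of $e$ and
$e[c]=e[c']$.

We define an environment $\Gamma(e)$ by one clause for each set former.
The ordinary formers have their usual clauses. For example, suppose that
$c\equiv_ec$, and that $fx\equiv_efx'$ for all $(x,x')\in e[c]$. Then
$\Gamma(e)$ assigns to the code $\langle\Pi,c,f\rangle$ the relation
\[
 \{(h,h'):(hx,h'x')\in e[fx]\text{ for all }(x,x')\in e[c]\}.
\]
Under the same conditions, the relation for $\langle\mathrm W,c,f\rangle$
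is generated by the congruence rule for trees, using Lemma~\ref{lem:lfp}.
The relation for an identity set contains $(0,0)$ just when its two
arguments are related.

For universes, let the number $P$ code a tuple of parameters. We read the
constructors of Definition~\ref{def:ML} as tagged tuples that do not
contain $P$. The recursion theorem gives partial functions $T_k=T^P_k$
satisfying the decoding equations. Let $J(P,e)$ be the least set of
triples $(k,z,z')$ closed under the following rules.
\begin{itemize}
\item It contains $(0,\ast_k,\ast_k)$, and $(k,\ell_kx,\ell_kx')$ for
$(x,x')\in e[\,|P^k|\,]$.
\item Suppose that it contains $(k+1,f,f')$ and $(0,a,a')$, that
$T_0a\equiv_eT_0a'$, and that it contains $(k,bx,b'x')$ for all
$(x,x')\in e[T_0a]$. Then it contains $(0,u,u')$, where $u=u_k(f,a,b)$
and $u'=u_k(f',a',b')$.
\item Under the same hypotheses, if also $T_0u\equiv_eT_0u'$ and
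$(y,y')\in e[T_0u]$, then it contains
$(k,t_k(f,a,b)y,t_k(f',a',b')y')$.
\item The codes in $U_0$ for the ordinary set formers have the analogous
congruence rules.
\end{itemize}
Each rule consults finitely many entries of $e$. Call $e$
\emph{complete for $P$} if $T_0a\equiv_eT_0a'$ for every
$(0,a,a')\in J(P,e)$. In that case $\Gamma(e)$ assigns to the code of
$U_k(P)$ the relation $\{(z,z'):(k,z,z')\in J(P,e)\}$.

By Lemma~\ref{lem:lfp}, replacement and separation, $\Gamma$ is an
operation. Define
\[
 e_a=\Gamma(e_{<a}),\qquad e_{<a}=\bigcup_{b\in a}e_b,
\]
and let $\mathcal E$ be the union of all the $e_a$.

\begin{lemma}\label{lem:functional}
The class $\mathcal E$ is a partial function whose values are PERs.
\end{lemma}
\begin{proof}
Call $e$ and $e'$ compatible if $(c,R)\in e$ and $(c,R')\in e'$ imply
$R=R'$. We show that $\Gamma$ preserves compatibility. For the ordinary
formers this holds because a clause consults only entries that it
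requires to be present.

For universes, let $e$ and $e'$ be compatible and complete for $P$. We
prove $J(P,e)\subseteq J(P,e')$ by induction. Consider a rule for $e$
whose premises lie in $J(P,e')$. It consults $e$ only at decodings of
components of triples $(0,a,a')\in J(P,e')$. For the third rule, this
uses the second rule first. By completeness these decodings lie in the
domain of $e'$, and by compatibility the values agree. So the same rule
applies for $e'$. The reverse inclusion is symmetric.

By $\in$-induction, any two $e_a$ are therefore compatible. Symmetry and
transitivity of the values follow by $\in$-induction, with a side
induction on the congruence rules for W-types and universes.
\end{proof}

Interpret $\Set$ by the class relation $c\sim c'$ which says that
$\mathcal E(c)$ and $\mathcal E(c')$ are defined and equal. Interpret the
set $c$ by $\mathcal E(c)$. Dependent function and pair types have their
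usual PERs, now given by formulas. In particular each $O^k$ and $F^k$
carries a class PER $\sim$.

\begin{proposition}\label{prop:model}
Each judgement derivable in $\ML^+$ holds in this interpretation,
provably in $\IKM$.
\end{proposition}
\begin{proof}
The framework rules follow from the $s$-$m$-$n$ theorem. If the framework
has definitions of types by Boolean cases, as in~\cite{DS}, they are
interpreted by cases. For an ordinary formation rule, $\Sigma$-collection
places all the required entries of $\mathcal E$ in one $e_{<a}$, so the
new code appears in $e_a$. The eliminators for $\N$ and W are defined by
the recursion theorem. They are verified by induction on $\omega$ and by
Lemma~\ref{lem:lfp}. Both apply to arbitrary formulas, so the target may
be any type. The remaining ordinary rules are immediate from the clauses.

For the universe rules, let $P\sim P'$ be parameters. For every set
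$e\subseteq\mathcal E$, induction on $J(P,e)$ gives
\begin{equation}\label{eq:good}
 (k,z,z')\in J(P,e)\quad\Longrightarrow\quad
 T^P_kz\sim T^{P'}_kz'\ \text{ in }O^k.
\end{equation}
For $\ast_k$ and $\ell_k$ this is the assumption on the parameters. For
$u_k$ and $t_k$, the induction hypothesis gives related operators and
related families. Their applications are then related in $F^k$, which is
what is needed. For the ordinary codes, use the formation rules just
verified. We may take $P'=P$ in \eqref{eq:good}.

We next find a complete environment. Put $F(a)=J(P,e_{<a})$. By
Lemma~\ref{lem:functional}, $a\subseteq a'$ implies that every rule for
$e_{<a}$ is a rule for $e_{<a'}$, and hence that $F(a)\subseteq F(a')$.
By \eqref{eq:good} and $\Sigma$-collection, for every $a$ there is $b$
such that
\begin{equation}\label{eq:cover}
 T_0c\equiv_{e_{<b}}T_0c'\qquad\text{for all }(0,c,c')\in F(a).
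\end{equation}
Apply Lemma~\ref{lem:reflect} to $F$. We obtain a set $z$ that contains,
for each $a\in z$, such a $b$ and also the set of rules for $e_{<a}$.
Note that $e_{<z}$ is the directed union of the $e_{<a}$ with $a\in z$.

We claim that $J^*=\bigcup_{a\in z}F(a)$ is closed under the rules for
$e_{<z}$. Such a rule consults finitely many entries, so it is a rule for
$e_{<a}$ with $a\in z$. Its set $u$ of premises therefore belongs to $z$.
If $u\subseteq J^*$, then $u\subseteq\bigcup_{a'\in v}F(a')$ for some
$v\in z$. The conclusion of the rule then lies in
$F(a\cup\bigcup v)\subseteq J^*$, which proves the claim.

Hence $J(P,e_{<z})=J^*$, and \eqref{eq:cover} shows that $e_{<z}$ is
complete for $P$. So the code of $U_k(P)$ lies in the domain of $e_z$.
The same argument applies to $P'$. By \eqref{eq:good}, the decodings for
$P$ and $P'$ have the same values in $\mathcal E$. The induction in
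Lemma~\ref{lem:functional} therefore shows that the two universes receive
the same PER. This verifies formation. The introduction rules hold by
closure and completeness. The decoding rules hold by \eqref{eq:good} and
the definition of $T_k$.
\end{proof}

\begin{corollary}\label{cor:up}
Every $\Pi^0_2$ theorem of $\ML^+$ is provable in $\IKM$. Every primitive
recursive relation that $\ML^+$ proves to be a well-ordering is provably
a well-ordering in $\IKM$.
\end{corollary}
\begin{proof}
A realizer of a $\Pi^0_2$ sentence computes witnesses for it. For
transfinite induction, let $X\subseteq\omega$ be progressive. Add to the
model basic codes $\widehat X(n)$ with relations $\{(0,0):n\in X\}$. This
does not affect the proofs above. A constant function realizes the
progressiveness of $\widehat X$. The realizer of transfinite induction
then shows that every $\widehat X(n)$ is inhabited, so $X=\omega$.
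\end{proof}

We can now assemble the results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollaries~\ref{cor:down} and~\ref{cor:up}, the theories
$\ML^{<\omega}$, $\ML^+$ and $\IKM$ have the same $\Pi^0_2$ theorems and
the same provable primitive recursive well-orderings. By
Theorem~\ref{thm:DS}, and since $\IKM$ is a subtheory of $\KPM$,
\[
 |\KPM|\le|\ML^+|=|\ML^{<\omega}|=|\IKM|\le|\KPM|.
\]
Each derivation in $\ML^{<\omega}$ lies in some $\ML^n$. Hence
$\sup_n|\ML^n|=|\KPM|$.

Now fix $n$. Apart from the sets $\N_k$, which can be treated uniformly,
$\ML^n$ is given in the framework by finitely many constants and
equations. The soundness of each is a single sentence, because the
eliminators target only $\Set$. The framework rules need only logic and a
fixed amount of recursion theory. So the proof of Corollary~\ref{cor:up}
for $\ML^n$ takes place in a finite fragment $S$ of $\KPM$, and
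$|\ML^n|\le|S|$.

Since $\KPM$ has induction on $\omega$ for all formulas, it proves
uniform reflection for each of its finite fragments~\cite{KL}. It
therefore proves that every $S$-provable primitive recursive
well-ordering is a well-ordering. Then it also proves this of their sum,
taken in the order of their proofs and followed by one more point. The
sum is recursive, and the usual Kleene--Brouwer construction bounds it by
a provable primitive recursive well-ordering. Thus $|S|<|\KPM|$.
\end{proof}

\section{Conclusions and Future Work}

We have shown that Palmgren's hierarchy has exactly the ordinal of
$\KPM$, even though it postulates no well-founded trees and no induction
over universes. Its decoding equations already imply induction for
predicates at the level of $\ML^3$. The higher orders extend this to
induction for formulas that quantify over all sets.

Theorem~\ref{thm:main} implies that the ordinals $|\ML^n|$ increase
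infinitely often, but we have not determined them individually. We also
do not know what happens if identity sets may not be formed on the sets
$U_k$ with $k\ge1$. The proof of Theorem~\ref{thm:ind} uses them in the
definition of support, and the restricted hierarchy may be much weaker.

\end{document}
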